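\documentclass{amsart}
\usepackage{amssymb, euscript}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Dmod}{\EuScript D}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\MM}{\mathbb M_{N,k}}
\newcommand{\MMR}{\mathbb M_{N,k,reg}}
\newcommand{\vac}{|0\rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgp}{{\hat\fg_+}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
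\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title{Endomorphisms of irregular vacuum modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the endomorphism ring of the module over an affine Kac--Moody algebra $\hat\fg$ induced from the trivial representation of $t^{N+1}\fg[[t]]$, at every level and without localization. At non-critical level it is obtained from the enveloping algebra of $\fg[t]/t^{N+1}$ by adjoining $N\rk\fg$ modes of higher Sugawara fields. A similar answer holds for a class of level subalgebras that contains all Moy--Prasad subalgebras $\fg_{\omega,N+}$ with integral $N$. We deduce Fedorov's conjecture on endomorphisms of irregular Wakimoto modules, and we determine which of these endomorphisms have no denominators.

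For an arbitrary level subalgebra we show that the endomorphism ring has finite Gelfand--Kirillov dimension exactly when the level is non-critical, and that it need not be Noetherian.
\end{abstract}

\maketitle

\section{Introduction}
Let $\fg=\fu_-\oplus\fh\oplus\fu$ be a complex simple Lie algebra of rank $\ell$, let $\hat\fg$ be the corresponding affine algebra, and let $\U_k\hat\fg$ be its enveloping algebra at level $k$. A \emph{level subalgebra} $\fk$, such as $t^{N+1}\fg[[t]]$, defines a vacuum module
\[
    \M_k(\fk):=\U_k\hat\fg/(\U_k\hat\fg\cdot\fk).
\]
Its endomorphism ring $E_k(\fk)$ acts on the $\fk$-invariants of every module of level $k$, so it plays the role of the Hecke algebra of a compact open subgroup of a $p$-adic group. For $\fk=\fg[[t]]$ it is the Feigin--Frenkel center at the critical level $k_c$, and it is $\C$ at all other levels~\cite{FF,FrenkelBook}.

The problem of computing $E_k(t^{N+1}\fg[[t]])$ for $k\ne k_c$ was raised by Fedorov~\cite{Fedorov}. He worked instead with the subalgebra
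\[
    \fgp=t^N(\fu_-\oplus\fu)\oplus t^{N+1}\fg[[t]],
\]
localized the module, and embedded a ring of differential operators into the endomorphism ring of the localization. Three questions were left open. Is this embedding onto? Which endomorphisms come from the module before localization? What happens for $t^{N+1}\fg[[t]]$ itself, and for $\fu[[t]]+t^{N+1}\fg[[t]]$?

We shall answer all three. Theorem~\ref{ThBasis} gives generators and a basis of $E_k(\fk)$, with no localization and no restriction on $k$, for a class of subalgebras containing the three just mentioned. Theorem~\ref{ThLocal} deduces that Fedorov's embedding is an isomorphism and describes the endomorphisms without denominators.

We shall also examine how far such a description can go. It extends to some subalgebras of fractional depth but fails for others (Theorem~\ref{ThFrac}). For a general $\fk$ the ring need not even be Noetherian; however, it always has polynomial growth when $k\ne k_c$ (Theorem~\ref{ThGeneral}).

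\subsection{Sugawara fields at non-critical level}
Our construction does not use free fields. We take the Segal--Sugawara vectors of the critical level and let their fields act at level $k$. Their modes are then no longer central. Nevertheless, a degree count shows that a certain range of modes takes the vacuum vector to $\fk$-invariant vectors, and this produces endomorphisms. The modes above this range kill the vacuum vector, hence they kill its image under any endomorphism. This imposes differential equations on the symbols of endomorphisms, and for $k\ne k_c$ these equations show that our list is complete.

\subsection{Relation to irregular Wakimoto modules}
Apart from~\cite{Fedorov}, the closest work known to us is that of Sun~\cite{Sun}. There $\M_k(t^{N+1}\fg[[t]])$ is pulled back to the regular semisimple part of the big cell of the Grothendieck resolution. The result is identified with a Wakimoto module, and its affine invariants are identified with the free field invariants~\cite[Theorem~3.6, Proposition~4.1]{Sun}. This is a counterpart of our Theorem~\ref{ThLocal}(a). Both papers invert the discriminant of the leading term, whereas Theorem~\ref{ThBasis} describes the ring itself.

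Modules on which $\fh[[t]]$ acts on the generator by a fixed character are studied in~\cite{FelderRembado,CFRW}. For fields of conformal dimension two and three, our range of modes is familiar from the theory of irregular states of the Virasoro and $W_3$ algebras, where such modes act by first order differential operators~\cite{GaiottoTeschner,KMST}.

\subsection{Relation to results at the critical level}
For $\fk=t^{N+1}\fg[[t]]$, the invariant theory in~\S\ref{INVARIANTS} is a variant of arguments of Ra\"\i s--Tauvel~\cite{RaisTauvel}, Beilinson--Drinfeld~\cite{BD}, and Eisenbud--Frenkel~\cite{EisenbudFrenkel}. The action of the center on this module at the critical level is described in~\cite{BD,FFT}, and we claim no novelty for that case of Theorem~\ref{ThBasis}. The idea of differentiating commutators with central elements with respect to the level underlies the Poisson structure on the center~\cite{FF,FrenkelBook}. Our equations on symbols are close in spirit to the result of Frenkel and Teleman~\cite{FrenkelTeleman} that deforming the level induces the de Rham differential on opers.

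\section{Main results}
\subsection{Notation}
Let $\Delta\supset\Delta_+$ be the sets of roots and of positive roots. Put $\Delta_0:=\Delta\cup\{0\}$, so that $\fg=\bigoplus_{a\in\Delta_0}\fg_a$ with $\fg_0=\fh$. Put $\fb:=\fh\oplus\fu$. We choose $\fsl_2$-triples $(e_\alpha,f_\alpha,h_\alpha)$ for $\alpha\in\Delta_+$ and write $h_1,\ldots,h_\ell$ for the simple coroots. Let $G$ be the adjoint group and $H$ its maximal torus with Lie algebra $\fh$. We write $\Fun(Z)$ and $\Dmod(Z)$ for the rings of functions and of differential operators on~$Z$.

The invariant form $(\,,)$ is normalized so that long roots have square length~$2$; we use it to identify $\Sym(\fg)$ with $\Fun(\fg)$. Writing $x_n:=x\otimes t^n$, the bracket in $\hat\fg=\fg((t))\oplus\C\mathbf1$ is
\[
    [x_p,y_q]=[x,y]_{p+q}+p\,\delta_{p,-q}(x,y)\mathbf1,
\]
and $k_c=-h^\vee$. (In~\cite{Fedorov} the cocycle is written with the opposite sign. This affects only the sign of the level and some signs in the free field formulae.)

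\subsubsection{Sugawara fields}
Let $P_1,\ldots,P_\ell$ be homogeneous generators of $\Fun(\fg)^G$, of degrees $d_1\le\ldots\le d_\ell$, with $P_1(x)=(x,x)$. Let $V_k(\fg)$ be the vacuum vertex algebra; as a vector space it is $\U(t^{-1}\fg[t^{-1}])$ for every $k$. The Feigin--Frenkel theorem (\cite{FF}, \cite[Ch.~8]{FrenkelBook}) provides elements $S_i\in\U(t^{-1}\fg[t^{-1}])$ of conformal dimension $d_i$ with the following two properties: the symbol of $S_i$ is $P_i$, written in the variables~$x_{-1}$, and $\fg[[t]]$ annihilates $S_i$ in $V_{k_c}(\fg)$. We fix these elements and regard them as vectors of $V_k(\fg)$ for \emph{all} $k$.

If $v\in V_k(\fg)$ has conformal dimension $d$, we write its field as $\sum_n v_{[n]}z^{-n-d}$. The modes $v_{[n]}$ act on all smooth modules of level $k$ and commute with homomorphisms between them.

\subsection{Level subalgebras}\label{LEVEL}
By a \emph{level subalgebra} we mean a Lie subalgebra $\fk\subset\fg((t))$ on which the cocycle vanishes and such that $t^M\fg[[t]]\subset\fk\subset t^{-M}\fg[[t]]$ for some~$M$. Let $\vac$ be the generator of $\M_k(\fk)$. Endomorphisms act on the right, and we identify an endomorphism with the image of $\vac$. Thus
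\[
    E_k(\fk)=\M_k(\fk)^\fk,\qquad (u\vac)\cdot(u'\vac)=uu'\vac.
\]
Both $\M_k(\fk)$ and $E_k(\fk)$ carry the PBW filtration $F_\bullet$; symbols and $\gr$ refer to this filtration.

Following Bruhat and Tits~\cite{BruhatTits}, call $c:\Delta_0\to\Q$ \emph{concave} if $c(0)=0$ and $c(a+b)\le c(a)+c(b)$ whenever $a,b,a+b\in\Delta_0$. Given such a function and a rational number $N\ge0$, put
\begin{equation}\label{pk}
    \fp:=\bigoplus_{a\in\Delta_0}\ \prod_{n\ge c(a)}t^n\fg_a,\qquad
    \fk:=\bigoplus_{a\in\Delta_0}\ \prod_{n>N-c(-a)}t^n\fg_a,
\end{equation}
where $n$ runs over integers. We shall use two kinds of pairs $(c,N)$. A pair is \emph{integral} if $N$ and all $c(a)$ are integers and $c(a)+c(-a)\le N+1$ for all $a$. A pair is \emph{linear} if $c(a)=-a(\omega)$ for some $\omega\in\fh$; then $\fp$ is a parahoric subalgebra and $\fk$ is the Moy--Prasad subalgebra $\fg_{\omega,N+}$ of~\cite{MoyPrasad}. For an integer $N$, the following pairs are integral.
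\begin{itemize}
\item $c=0$. Here $\fk=t^{N+1}\fg[[t]]$ and $\fp=\fg[[t]]$.
\item $c=1$ on $\Delta$, and $N\ge1$. Here $\fk=\fgp$ and $\fp=\fh\oplus t\fg[[t]]$.
\item $c=0$ on $\Delta_+$ and $c=N+1$ on $-\Delta_+$. Here $\fk=\fu[[t]]+t^{N+1}\fg[[t]]$ and $\fp/\fk=\fh[t]/t^{N+1}$.
\item $c(a)=\lceil-a(\omega)\rceil$. Here $\fk=\fg_{\omega,N+}$.
\end{itemize}

For integral and for linear pairs, $\fk$ is a level subalgebra and an ideal in $\fp\oplus\C\mathbf1$, see~\S\ref{CONSTRUCT}. Hence the vectors $x\vac$ with $x\in\fp$ generate a subring $E^0\subset E_k(\fk)$, and $\gr E^0=\Sym(\fp/\fk)$. In the first three examples $E^0=\U(\fp/\fk)$.

\subsection{The ring of endomorphisms}
For $m\in d_iN+\Z$ set
\begin{equation}\label{modes}
    S_{i,m}:=(S_i)_{[d_iN-m]},\qquad T_{i,m}:=S_{i,m}\vac\in\M_k(\fk).
\end{equation}
Let $J_k$ be the set of those $(i,m)$ with $1\le i\le\ell$ and $m\in d_iN+\Z$ for which
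\[
    N<m\le2N\quad\text{if }k\ne k_c,\qquad\qquad N<m\quad\text{if }k=k_c.
\]

\begin{theorem}\label{ThBasis}
Let $(c,N)$ be an integral pair and $k\in\C$.\\
{\rm(a)} The vectors $T_\sigma$, $\sigma\in J_k$, belong to $E_k(\fk)$, and $\gr E_k(\fk)$ is the polynomial ring over $\Sym(\fp/\fk)$ in their symbols. Thus the ordered monomials in the $T_\sigma$ form a basis of $E_k(\fk)$ as a left and as a right $E^0$-module.\\
{\rm(b)} For $\sigma,\tau\in J_k$ we have
\begin{equation}\label{relations}
    [T_\sigma,E^0]\subset E^0,\qquad
    [T_\sigma,T_\tau]\in E^0+\sum_{\upsilon\in J_k}Z(E^0)\,T_\upsilon,
\end{equation}
where $Z(E^0)$ is the center of $E^0$. For $k=k_c$ all these commutators vanish.
\end{theorem}

\begin{corollary}
For $k\ne k_c$ the ring $E_k(\fk)$ is a finitely generated Noetherian domain of Gelfand--Kirillov dimension $\dim(\fp/\fk)+N\ell$. The ring $\gr E_k(\fk)$ is the same for all non-critical levels.
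\end{corollary}

\begin{remarks}
1. The commutation relations~\eqref{relations} suffice to order any monomial, so they are defining relations over $E^0$. One may think of $E_k(\fk)$ as a ring of twisted differential operators with coefficients in $E^0$, the $T_\sigma$ being vector fields. Lemma~\ref{LmComm} gives the leading terms of these vector fields.

2. Let $\fg=\fsl_2$, $\fk=t^{N+1}\fg[[t]]$, $N\ge1$, and $k\ne-2$. Then $E_k(\fk)$ is generated by $\U(\fg[t]/t^{N+1})$ and $L_0,\ldots,L_{N-1}$, subject to
\[
    [L_p,x_n]=-nx_{n+p},\qquad[L_p,L_q]=(p-q)L_{p+q}.
\]
Here, for $n\ge N$, the symbol $L_n$ stands for $\frac1{2(k+2)}\sum_j\sum_{p=0}^ny^j_py^j_{n-p}$, where $y^j$ is an orthonormal basis of $\fg$.
\end{remarks}

\subsection{Irregular Wakimoto modules and the Casimir connection}
Let $N\ge1$ be an integer and put $\MM:=\M_k(\fgp)$. Let $\fh^{*,r}\subset\fh^*$ be the complement of the hyperplanes $h_\alpha=0$. Put
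\[
    R_0:=\Sym(t^N\fh)=\Fun(\fh^*),\qquad R:=\Fun(\fh^{*,r}),\qquad
    \MMR:=\MM\otimes_{R_0}R,
\]
where $R_0$ acts on $\MM$ as a subring of $E^0$. For $k\ne k_c$, Theorem~1 of~\cite{Fedorov} is an injective homomorphism
\begin{equation}\label{embedding}
    \textstyle\Dmod\bigl((\fb^*)^{N-1}\times\fh^{*,r}\bigr)\otimes\Fun(\fh^*)
    \hookrightarrow\End_{\hat\fg}(\MMR).
\end{equation}
Let $\Dmod_{\log}(\fh^*)\subset\Dmod(\fh^{*,r})$ be the subring generated by polynomials and by the polynomial vector fields tangent to all hyperplanes $h_\alpha=0$.

\begin{theorem}\label{ThLocal}
Let $k\ne k_c$.\\
{\rm(a)} The homomorphism~\eqref{embedding} is an isomorphism.\\
{\rm(b)} The right $R$-module $\End_{\hat\fg}(\MMR)$ has a basis consisting of the ordered monomials in the $T_\sigma$ {\rm(}$\sigma\in J_k${\rm)}, the $h_{i,0}$, and a homogeneous basis of $t\fg\oplus\ldots\oplus t^{N-1}\fg$. An endomorphism preserves $\MM$ if and only if its coefficients in this basis are polynomials.\\
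{\rm(c)} For $N=1$ the isomorphism~\eqref{embedding} restricts to an isomorphism
\[
    \Dmod_{\log}(\fh^*)\otimes\Fun(\fh^*)\simeq\End_{\hat\fg}(\M_{1,k}).
\]
\end{theorem}
Part~(a) is the conjecture stated in the second remark after~\cite[Theorem~1]{Fedorov}. For $N=1$ the vector fields on $\fh^{*,r}$ give the Casimir connection up to a twist~\cite[Theorem~2]{Fedorov}. So part~(c) says that its covariant derivatives along logarithmic vector fields, together with $\fh\oplus t\fh$, generate all endomorphisms of~$\M_{1,k}$.

\subsection{Fractional depth}
Let $(c,N)$ be a linear pair, so that $\fk=\fg_{\omega,N+}$. Put
\[
    \fv:=\bigoplus_{a(\omega)+N\in\Z}\fg_a\subset\fg.
\]
Let $\rho^\vee$ be the half-sum of positive coroots, and recall that $d_\ell$ is the Coxeter number.

\begin{theorem}\label{ThFrac}
{\rm(a)} Suppose that $\fv$ contains a regular semisimple element of $\fg$, and that the elements of $\fv$ that are not regular in $\fg$ form a subset of codimension at least two. Then both parts of Theorem~\ref{ThBasis} hold for $\fk=\fg_{\omega,N+}$.\\
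{\rm(b)} The codimension condition cannot be dropped. If $\fg$ is not of type $A$, $\omega=\rho^\vee/d_\ell$, and $N=1-1/d_\ell$, then $\fv$ contains a regular semisimple element, but the conclusion of Theorem~\ref{ThBasis}{\rm(a)} fails at every level.
\end{theorem}

For example, part~(a) applies when $\fg=\fsl_n$, $\omega=\rho^\vee/n$, and $N$ has denominator exactly~$n$. Indeed, $\fv$ then consists of the matrices supported on an $n$-cycle. Such a matrix is regular semisimple if none of its $n$ entries vanishes, and it is regular nilpotent if exactly one does.

\subsection{Arbitrary level subalgebras}
We do not determine $E_k(\fk)$ outside the cases above. The next theorem shows what remains true in general.

\begin{theorem}\label{ThGeneral}
{\rm(a)} For every level subalgebra $\fk$ there is a finite-dimensional subspace $W\subset\fg((t))/\fk$ such that $\gr E_k(\fk)\subset\Sym(W)$ for all $k\ne k_c$. The ring $E_k(\fk)$ has finite Gelfand--Kirillov dimension if and only if $k\ne k_c$.\\
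{\rm(b)} For $\fg=\fsl_{n+1}$ with suitable $n$ there is a level subalgebra $\fk$, with $t\fg[[t]]\subset\fk\subset\fg[[t]]$, such that $E_k(\fk)$ is not right Noetherian for any $k$.
\end{theorem}

\section{Proofs of main results}
\subsection{Finite dimensional preliminaries}\label{PRELIM}
Let $\nabla P_i:\fg\to\fg$ be the gradient of $P_i$. By a theorem of Kostant~\cite{Kostant63}, the vectors $\nabla P_i(y)$ are linearly independent if and only if $y$ is regular, and then they form a basis of the centralizer of $y$. Put
\[
    \Gamma_{ij}:=(\nabla P_i,\nabla P_j),\qquad\delta:=\det(\Gamma_{ij}).
\]
On $\fh$ the function $\delta$ is the square of the Jacobian of the $P_i$, so it is a non-zero multiple of $\prod_{\alpha\in\Delta}\alpha$. Thus, over any extension of $\C$, an element $y$ is regular semisimple if and only if $\delta(y)\ne0$. In this case $\delta(y)$ is, up to a factor in $\C^\times$, the determinant of $\ad y$ on the orthogonal complement of the centralizer of $y$.

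We shall use the following theorem of Panyushev, Premet, and Yakimova.
\begin{proposition}[{\cite[Theorem~1.1]{PPY}}]\label{PrPPY}
Let $f_1,\ldots,f_s$ be homogeneous polynomials on a finite-dimensional complex vector space, whose differentials are linearly independent outside a subset of codimension at least two. Then every polynomial algebraic over $\C[f_1,\ldots,f_s]$ belongs to $\C[f_1,\ldots,f_s]$.
\end{proposition}

\begin{lemma}\label{LmConcave}
Let $c$ be concave. If $a_1,\ldots,a_s$ and $b=\sum a_j$ lie in $\Delta_0$, then $c(b)\le\sum c(a_j)$.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. If $b\ne0$, choose $j$ with $(b,a_j)>0$; if $b=0$, choose any $j$. Then $b-a_j\in\Delta_0$, and $c(b)\le c(a_j)+c(b-a_j)$.
\end{proof}

Let $\mathcal K$ be the field of Puiseux series in $t$. We write $\ord$ for the order in $t$ of a scalar or vector series, and we put $\theta:=t\,d/dt$.

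\begin{lemma}\label{LmDiag}
Let $A\in\fg\otimes\mathcal K$ satisfy $\delta(A)\ne0$ and $\ord P_i(A)\ge0$ for all $i$. Then $A=\Ad_g\lambda$ with $g\in G(\mathcal K)$, $\lambda\in\fh\otimes\mathcal K$, and $\ord\lambda\ge0$. For all $\mu\in\fh\otimes\mathcal K$ we have
\[
    \bigl(\theta(\Ad_g\mu),\nabla P_i(A)\bigr)=\bigl(\theta\mu,\nabla P_i(\lambda)\bigr).
\]
\end{lemma}
\begin{proof}
The element $A$ is semisimple and $\mathcal K$ is algebraically closed, so $g$ and $\lambda$ exist. We have $\ord\lambda\ge0$ because $\Fun(\fh)$ is integral over $\C[P_1,\ldots,P_\ell]$. Finally, $\theta(\Ad_g\mu)=\Ad_g(\theta\mu+[g^{-1}\theta g,\mu])$, and the bracket is orthogonal to $\nabla P_i(\lambda)\in\fh\otimes\mathcal K$.
\end{proof}

\subsection{$\gr\M_k(\fk)$ as functions on a scheme}\label{SYMBOLS}
In this subsection $\fk$ is any level subalgebra and $N$ is any rational number. We abbreviate $\M:=\M_k(\fk)$ and $E:=E_k(\fk)$, and we keep the notation~\eqref{modes}.

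For $x\in\fg((t))$ and $A=\sum_jA_jt^j\in t^N\fg((t))$, let $\langle x,A\rangle$ be the coefficient of $t^N$ in $(x,A)$. Thus $\langle x_n,A\rangle=(x,A_{N-n})$ for $x\in\fg$. Let $X\subset t^N\fg((t))$ be the annihilator of~$\fk$. Then
\[
    \gr\M=\Sym(\fg((t))/\fk)=\Fun(X).
\]
The algebra $\fk$ preserves the filtration and acts on $\gr\M$ by the adjoint action. Hence the symbol $f$ of any element of $E$ satisfies
\begin{equation}\label{first}
    df_A([y,A])=0\qquad\text{for all }A\in X,\ y\in\fk.
\end{equation}

If $v\in F_dV_k(\fg)$, then a mode of $v$ is a sum of products of at most $d$ elements $x_n$, so it maps $F_s\M$ to $F_{s+d}\M$. Suppose that $v$ has conformal dimension $d$. Then $v\in F_dV_k(\fg)$, and its class in $\gr_d$ is some $Q\in\Sym^d(\fg)$, written in the variables~$x_{-1}$. Since $\sum_n\langle x_n,A\rangle z^{-n-1}=z^{-N-1}(x,A(z))$, the mode $v_{[n]}$ induces on $\gr\M$ the multiplication by the coefficient of $t^{dN-n}$ in $Q(A)$. In particular, the class of $T_{i,m}$ in $\gr_{d_i}\M$ is
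\[
    P_{i,m}(A):=\text{the coefficient of $t^m$ in $P_i(A)$}.
\]
For $m\in d_iN+\Z$ and $A\in X$ put
\[
    B_{i,m}(A):=(\theta-N)\bigl(t^{2N-m}\nabla P_i(A)\bigr)\in t^N\fg((t)).
\]

\begin{lemma}\label{LmComm}
{\rm(a)} The operator $[S_{i,m},x_p]$ maps $F_s\M$ to $F_{s+d_i-1}\M$, and it induces on $\gr\M$ the multiplication by $(k-k_c)\langle x_p,B_{i,m}(A)\rangle$.\\
{\rm(b)} If $u$ is a product of $s$ elements $x_n$, then $[S_{i,m},u]\vac\in F_{s+d_i-2}\M$.\\
{\rm(c)} Suppose that $k\ne k_c$ and $T_{i,m}=0$. Then $B_{i,m}(A)\in X$ for all $A\in X$, and the symbol $f$ of any element of $E$ satisfies
\begin{equation}\label{second}
    df_A(B_{i,m}(A))=0.
\end{equation}
\end{lemma}
\begin{proof}
(a) The commutator formula for vertex algebras reads
\[
    [(S_i)_{[n]},x_p]=-\sum_{j\ge0}\binom pj(x_jS_i)_{[n+p]}.
\]
The action of $x_0$ on $V_k(\fg)$ does not depend on $k$, so $x_0S_i=0$. For $j\ge2$ the vector $x_jS_i$ has conformal dimension at most $d_i-2$, so it lies in $F_{d_i-2}$.

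The vector $x_1S_i$ is an affine function of $k$ that vanishes at $k_c$. Let us find the coefficient of $k$ modulo $F_{d_i-2}$. Monomials of $S_i$ of length less than $d_i$ do not contribute. A monomial $y^1_{-1}\cdots y^{d_i}_{-1}$ contributes $\sum_j(x,y^j)\prod_{r\ne j}y^r_{-1}$. Hence the class of $x_1S_i$ in $\gr_{d_i-1}$ is $(k-k_c)(x,\nabla P_i)$.

Now take $n=d_iN-m$. The commutator induces the multiplication by $-p(k-k_c)$ times the coefficient of $t^{m-N-p}$ in $(x,\nabla P_i(A))$. This equals $(k-k_c)\langle x_p,B_{i,m}(A)\rangle$.

(b) This follows from~(a) and the Leibniz rule.

(c) If $y\in\fk$ is a Laurent polynomial, then $[S_{i,m},y]\vac=0$, so $\langle y,B_{i,m}(A)\rangle=0$ by~(a). Such $y$ are dense in $\fk$, whence $B_{i,m}(A)\in X$. Let $v=u\vac\in F_sE$ have symbol~$f$, where $u$ is a combination of products of at most $s$ elements $x_n$. Since $v$ is the image of $\vac$ under an endomorphism, $S_{i,m}v=0$. Therefore $[S_{i,m},u]\vac=0$. By~(a) and the Leibniz rule, the class of this vector in $\gr_{s+d_i-2}\M$ is $(k-k_c)\,df_A(B_{i,m}(A))$.
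\end{proof}

\subsection{Constructing endomorphisms}\label{CONSTRUCT}
Until the end of~\S\ref{ENDPROOF} the pair $(c,N)$ is integral or linear. Let $1/\epsilon$ be the least common denominator of $N$ and the numbers $c(a)$, and put $\cO:=\C[[t^\epsilon]]$. Consider the lattices
\[
    \tilde\fp:=\bigoplus_at^{c(a)}\fg_a\otimes\cO,\qquad
    \tilde\fk:=\bigoplus_at^{N+\epsilon-c(-a)}\fg_a\otimes\cO.
\]
Since $0\le c(a)+c(-a)\le N+\epsilon$, we have
\begin{equation}\label{inclusions}
    t^{N+\epsilon}\tilde\fp\subset\tilde\fk\subset\tilde\fp,\qquad(\tilde\fp,\tilde\fp)\subset\cO.
\end{equation}
The invariant form gives a perfect pairing $\tilde\fp\times\tilde\fk\to t^{N+\epsilon}\cO$. By concavity $\tilde\fp$ is a Lie algebra, and by duality $[\tilde\fp,\tilde\fk]\subset\tilde\fk$. Both lattices are stable under $\theta$.

Say that a series has \emph{class} $s$ if all its exponents lie in $s+\Z$. Each of the two lattices is the direct sum of its parts of different classes. The parts of class $0$ are $\fp$ and~$\fk$. The parts of class $N$ are $X$ and the annihilator $X'$ of $\fp$. In particular, $\Sym(\fp/\fk)=\Fun(X/X')$. For an integral pair there is only one class, so $\tilde\fp=\fp=X$ and $\tilde\fk=\fk=X'$.

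We see that $\fk$ is an ideal in $\fp$. The cocycle vanishes on $\fp\times\fk$, because it is the constant term of $(\theta x,y)\in t^{N+\epsilon}\cO$. This justifies the claims made in~\S\ref{LEVEL}.

For $x\in\fg_a$ we say that $x_n$ has \emph{weight} $a$ and \emph{degree} $n$. This defines a bigrading on~$\M$, and $T_{i,m}$ has weight $0$ and degree $d_iN-m$. The space $F_s\M$ is spanned by the vectors $x^1_{n_1}\cdots x^r_{n_r}\vac$ with $r\le s$, $x^j\in\fg_{a_j}$, and $n_j\le N-c(-a_j)$. By Lemma~\ref{LmConcave}, a non-zero homogeneous vector $v\in F_s\M$ of weight $b\in\Delta_0$ satisfies
\begin{equation}\label{bound}
    \deg v\le sN-c(-b).
\end{equation}

\begin{proposition}\label{PrExist}
We have $T_{i,m}=0$ for $m<0$, and $T_{i,m}\in E$ for $m\le2N$. If $k=k_c$, then every $T_{i,m}$ is a central element of $E$.
\end{proposition}
\begin{proof}
The first claim follows from~\eqref{bound} with $s=d_i$ and $b=0$. Let $m\le2N$, and let $x_p\in\fk$ have weight $a$, so that $p>N-c(-a)$. By Lemma~\ref{LmComm}(a), the vector $x_pT_{i,m}=[x_p,S_{i,m}]\vac$ lies in $F_{d_i-1}\M$. It has weight $a$ and degree
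\[
    p+d_iN-m>(d_i-1)N-c(-a),
\]
so it vanishes by~\eqref{bound}. At the critical level $S_{i,m}$ commutes with $\hat\fg$ and with all endomorphisms.
\end{proof}

\subsection{Invariant functions}\label{INVARIANTS}
From now on we assume the hypotheses of Theorem~\ref{ThBasis} or of Theorem~\ref{ThFrac}(a).

Write $A\in\tilde\fp$ as $\sum_at^{c(a)}y_a$ with $y_a\in\fg_a\otimes\cO$. By $H$-equivariance, the $\fg_b$-component of $\nabla P_i$ is a sum of monomials in components whose weights add up to $b$. So Lemma~\ref{LmConcave} shows that the $\fg_b$-component of $\nabla P_i(A)$ is $t^{c(b)}$ times a polynomial in the $y_a$ with coefficients in $\cO$. In particular $\nabla P_i(A)\in\tilde\fp$. In the same way $P_i(A)\in\cO$.

Let $\bar X$ be the image of $X$ in $\tilde\fp/t^\epsilon\tilde\fp$, and let $\bar A\in\bar X$ be the image of $A\in X$. Reducing modulo $t^\epsilon$, we obtain polynomial maps $\bar\nabla_i:\bar X\to\tilde\fp/t^\epsilon\tilde\fp$ from $\nabla P_i$, and polynomial functions $\bar\Gamma_{ij}$ and $\bar\delta$ on $\bar X$ from $\Gamma_{ij}$ and $\delta$. Let $\Sigma\subset\bar X$ be the locus where the $\bar\nabla_i$ are linearly dependent. Note that $\bar\delta$ vanishes on $\Sigma$.

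\begin{lemma}\label{LmCodim}
The function $\bar\delta$ is non-zero, and $\Sigma$ has codimension at least two in~$\bar X$.
\end{lemma}
\begin{proof}
Identify the vector space $\tilde\fp/t^\epsilon\tilde\fp$ with $\fg$ by $t^{c(a)}y\mapsto y$ for $y\in\fg_a$. If $c$ is linear, then $\bar X$, $\bar\nabla_i$, and $\bar\delta$ become $\fv$, $\nabla P_i$, and $\delta$. By~\S\ref{PRELIM}, the lemma is then the hypothesis of Theorem~\ref{ThFrac}(a).

Let the pair be integral, so that $\bar X=\fg$. The function $\bar\delta$ is homogeneous and $H$-invariant. It agrees with $\delta$ on $\fh$, so it is non-zero. Suppose that $\Sigma$ contains the zero set of an irreducible polynomial $\phi$. Then $\phi$ divides $\bar\delta$. Hence $\phi$ is homogeneous and $H$-semi-invariant, and $\phi|_\fh$ is a non-constant divisor of $\prod_{\alpha\in\Delta}\alpha$. It follows that $\phi$ is $H$-invariant and vanishes on the hyperplane $\ker\alpha\subset\fh$ for some $\alpha\in\Delta_+$.

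Choose $h\in\ker\alpha$ lying on no other root hyperplane. By $H$-invariance $\phi(h+e_\alpha)=\phi(h)=0$, so $h+e_\alpha\in\Sigma$. On the other hand, $H$-equivariance gives
\[
    \nabla P_i(h+se_\alpha)=\nabla P_i(h)+s\gamma_ie_\alpha
\]
for some $\gamma_i\in\C$. Taking $s=t^{c(\alpha)}$, we get $\bar\nabla_i(h+e_\alpha)=\nabla P_i(h+e_\alpha)$. These vectors are linearly independent, since $h+e_\alpha$ is regular in $\fg$. This is a contradiction.
\end{proof}

Let $L$ be the space of $\ell$-tuples of series whose $i$-th entry has class $d_iN$ and order greater than $N$. For $A\in X$ the differential of $(P_1,\ldots,P_\ell)$ at $A$ restricts to a map
\[
    \pi_A:X'\to L,\qquad y\mapsto\bigl((\nabla P_i(A),y)\bigr)_{i=1}^\ell.
\]

\begin{lemma}\label{LmTangent}
If $\bar A\notin\Sigma$, then $\pi_A$ is surjective. If $\bar\delta(\bar A)\ne0$, then its kernel is $[\fk,A]$.
\end{lemma}
\begin{proof}
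The same formula defines $\tilde\pi:\tilde\fk\to(t^{N+\epsilon}\cO)^\ell$. If $\bar A\notin\Sigma$, then the $\nabla P_i(A)$ are part of an $\cO$-basis of $\tilde\fp$. Since the pairing is perfect, $\tilde\pi$ is surjective.

Let $\bar\delta(\bar A)\ne0$. The kernel of $\tilde\pi$ contains $[\tilde\fk,A]$, and it is an $\ad A$-stable lattice in the orthogonal complement of the centralizer of $A$. The determinant of $\ad A$ on this lattice is a non-zero constant times $\delta(A)$, which is a unit of $\cO$. Hence $\ker\tilde\pi=[\tilde\fk,A]$. Both claims follow by separating classes.
\end{proof}

\begin{proposition}\label{PrInv}
The functions $P_{i,m}$ with $m>N$ are algebraically independent over $\Fun(X/X')$. Every $f\in\Fun(X)$ satisfying~\eqref{first} is a polynomial in these functions with coefficients in $\Fun(X/X')$.
\end{proposition}
\begin{proof}
For a large integer $M$, the function $f$ descends to the finite-dimensional space $Y:=X/t^MX'$. The $P_{i,m}$ with $N<m\le N+M$ descend as well, because $\pi_A(t^MX')\subset t^ML$ for all $A$. Let $\Phi$ be the list consisting of these $P_{i,m}$ and of linear coordinates on $X/X'$. All members of $\Phi$ are homogeneous.

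By Lemma~\ref{LmTangent}, the differentials of the members of $\Phi$ are linearly independent at $A$ whenever $\bar A\notin\Sigma$. Since $Y\to\bar X$ is a linear surjection, Lemma~\ref{LmCodim} shows that this holds outside a subset of codimension at least two. In particular the first claim holds.

Let $\bar\delta(\bar A)\ne0$, and let $y\in X$ be killed by all these differentials. Then $y\in X'$ and $\pi_A(y)\in t^ML=\pi_A(t^MX')$. So $y\in[\fk,A]+t^MX'$ by Lemma~\ref{LmTangent}, and $df_A(y)=0$. Thus on a dense open subset of $Y$ the form $df$ lies in the span of the differentials of the members of $\Phi$. Hence $f$ is algebraic over $\C[\Phi]$, and $f\in\C[\Phi]$ by Proposition~\ref{PrPPY}.
\end{proof}

\subsection{End of proof of Theorems~\ref{ThBasis} and~\ref{ThFrac}(a)}\label{ENDPROOF}
\emph{Step 1. The symbols.} By Propositions~\ref{PrExist} and~\ref{PrInv},
\[
    \Sym(\fp/\fk)[P_\sigma:\sigma\in J_k]\subset\gr E\subset\Sym(\fp/\fk)[P_{i,m}:m>N],
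\]
and the outer rings are polynomial rings in the indicated generators. For $k=k_c$ they coincide.

Let $k\ne k_c$. Write the symbol $f$ of an element of $E$ as a polynomial in the generators of the larger ring. Suppose that some $P_{i,m}$ with $m>2N$ occurs, and let $r$ be the largest such $m$. Define $f_i\in\Fun(X)$ to be the partial derivative of this polynomial with respect to $P_{i,r}$ if $r\in d_iN+\Z$, and to be zero otherwise. Not all $f_i$ vanish, so we can choose $A\in X$ such that $\bar\delta(\bar A)\ne0$ and some $f_i(A)\ne0$. We shall show that
\begin{equation}\label{gram}
    \sum_if_i(A)\,\bar\Gamma_{ij}(\bar A)=0\qquad\text{for all }j,
\end{equation}
which contradicts $\bar\delta(\bar A)\ne0$.

Suppose first that $2N-r\in d_jN+\Z$; for an integral pair this always holds. Since $2N-r<0$, we have $T_{j,2N-r}=0$. So~\eqref{second} gives $df_A(B)=0$, where
\[
    B=(\theta-N)\bigl(t^r\nabla P_j(A)\bigr).
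\]
We have $B\in t^r\tilde\fp$, so $B\in X'$ by~\eqref{inclusions}. Thus the functions on $X/X'$ have zero derivative along $B$. The derivative of $P_i$ along $B$ is
\[
    (\nabla P_i(A),B)=t^r\Bigl((r-N)\Gamma_{ij}(A)+\bigl(\nabla P_i(A),\theta\nabla P_j(A)\bigr)\Bigr).
\]
By Lemma~\ref{LmDiag} with $\mu=\nabla P_j(\lambda)$, the last summand equals $(\nabla P_i(\lambda),\theta\nabla P_j(\lambda))$. It has positive order, because $\ord\lambda\ge0$ and $\theta$ kills constant terms. Hence the derivative of $P_{i,m}$ along $B$ is zero for $m<r$, and it is $(r-N)\bar\Gamma_{ij}(\bar A)$ for $m=r$. Now the chain rule gives~\eqref{gram}.

Suppose next that $2N-r\notin d_jN+\Z$. If $r\in d_iN+\Z$, then $\Gamma_{ij}(A)$ has class $(d_i+d_j-2)N\notin\Z$, so $\bar\Gamma_{ij}(\bar A)=0$. Thus every term of~\eqref{gram} vanishes.

This proves that $\gr E=\Sym(\fp/\fk)[P_\sigma:\sigma\in J_k]$. Take a homogeneous basis of $\fp/\fk$ together with the $T_\sigma$, in any order. By induction on $s$, the ordered monomials in these elements whose symbols have polynomial degree at most $s$ form a basis of $F_sE$. Part~(a) and the corollary follow.

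\emph{Step 2. The relations.} By Proposition~\ref{PrExist} we may assume that $k\ne k_c$. Put the $T_\sigma$ last in the order. Consider a basis monomial in $F_sE$ of weight $b\in\Delta_0$, whose factors outside $E^0$ are $T_{i_1,m_1},\ldots,T_{i_q,m_q}$. As in~\eqref{bound}, its degree is at most
\begin{equation}\label{bound2}
    sN-c(-b)-(m_1+\ldots+m_q).
\end{equation}
Recall that $m_j>N$ for all $j$.

Let $(i,m)\in J_k$, and let $x_p\in\fp$ have weight $a$. The commutator $[T_{i,m},x_p\vac]=[S_{i,m},x_p]\vac$ lies in $F_{d_i-1}E$. It has weight $a$ and degree
\[
    p+d_iN-m\ge c(a)+(d_i-2)N\ge(d_i-1)N-c(-a)-N.
\]
By~\eqref{bound2}, only monomials with $q=0$ occur in it. Thus $[T_{i,m},E^0]\subset E^0$.

Let also $(j,n)\in J_k$, and write $T_{j,n}=u\vac$ with $u$ of PBW degree $d_j$. Then $[T_{i,m},T_{j,n}]=[S_{i,m},u]\vac$ lies in $F_{d_i+d_j-2}E$ by Lemma~\ref{LmComm}(b). It has weight $0$ and degree at least $(d_i+d_j-2)N-2N$. By~\eqref{bound2}, only monomials with $q\le1$ occur in it, so it equals $u_0+\sum_\upsilon u_\upsilon T_\upsilon$ with $u_0,u_\upsilon\in E^0$. Its commutator with any $y\in E^0$ lies in $E^0$ by the Jacobi identity, and is congruent to $\sum_\upsilon[u_\upsilon,y]T_\upsilon$ modulo $E^0$. Hence $[u_\upsilon,y]=0$. This proves part~(b).\qed

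\subsection{Proof of Theorem~\ref{ThLocal}(a) and (b)}\label{LOCAL}
Now $\fk=\fgp$. By the PBW theorem, $\MM$ is a free right $R_0$-module. Since $R_0$ acts by endomorphisms, clearing denominators gives $(\MMR)^\fgp=E\otimes_{R_0}R$. By~\cite[Proposition~2.1]{Fedorov}, evaluation at the vacuum vector identifies $\End_{\hat\fg}(\MMR)$ with this space. Put the elements $h_{i,N}$ last in the basis of~\S\ref{ENDPROOF}. We see that the monomials listed in~(b) form a basis of $E$ over $R_0$, and~(b) follows.

For~(a) we use two more results of~\cite{Fedorov}. Give a PBW monomial $x^1_{n_1}\cdots x^s_{n_s}\vac$ the \emph{$I$-weight} $\sum_j(N-n_j)$, and give elements of $R$ the $I$-weight zero. This defines filtrations $I_p$ on $\MM$ and on $\MMR$.
\begin{enumerate}
\item \cite[Theorem~3 and \S\S3.5--3.8]{Fedorov}. There is an isomorphism $\wp$ of filtered right $R$-modules from $\MMR$ to the irregular Wakimoto module. The latter has an $R$-basis of ordered monomials in $a_{\alpha,n}$ $(n<N)$, $a^*_{\alpha,n}$ $(n<0)$, and $b_{i,n}$ $(n<N)$, where $\alpha\in\Delta_+$ and $1\le i\le\ell$. It is filtered by giving these generators the $I$-weights $N-n$, $-n$, and $N-n$ respectively.
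\item \cite[\S3.9]{Fedorov}. The image $\Lambda$ of~\eqref{embedding} corresponds under $\wp$ to the $R$-span of the monomials in $a_{\alpha,n}$ $(0<n<N)$, $a^*_{\alpha,n}$ $(-N<n<0)$, and $b_{i,n}$ $(-N\le n<N)$.
\end{enumerate}
Thus $\MMR/\Lambda$ is a free $R$-module, and $I_p\Lambda$ is free of rank equal to the coefficient of $q^p$ in
\begin{equation}\label{series}
    \frac1{1-q}\prod_{j=1}^{N-1}(1-q^j)^{-|\Delta|}\prod_{j=1}^{2N}(1-q^j)^{-\ell}.
\end{equation}

Let us compute the rank of $I_pE$. A PBW monomial of length $s$ and degree $n$ has $I$-weight $sN-n$. So in degree $n$ the space $I_p\MM$ coincides with $F_s\MM$ for $s=\lfloor(p+n)/N\rfloor$. Our basis of $E$ is homogeneous and compatible with $F_\bullet$. Hence $I_pE$ is spanned by the basis monomials of $I$-weight at most $p$, where $T_{i,m}$ has $I$-weight~$m$.

The generators in~(b) have the following $I$-weights. Each root contributes $1,\ldots,N-1$. For each $i$, the elements $h_{i,n}$ contribute $1,\ldots,N$, and the elements $T_{i,m}$ contribute $N+1,\ldots,2N$. So the rank of $I_pE$ over $R_0$ is also given by~\eqref{series}.

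It follows that $(I_pE\otimes_{R_0}R)/I_p\Lambda$ is a torsion $R$-module. It embeds into the free module $\MMR/\Lambda$, so it is zero. Since $p$ is arbitrary, $\Lambda=E\otimes_{R_0}R$.\qed

\subsection{Case $N=1$}
We prove Theorem~\ref{ThLocal}(c). According to~\cite[\S\S3.9--3.10]{Fedorov}, the map~\eqref{embedding} is as follows. The function $h_i$ on $\fh^{*,r}$ goes to $h_{i,1}\vac$. The function $h_i$ on the second copy of $\fh^*$ goes to $(h_{i,0}+\mathrm{const})\vac$. The constant vector field $\partial_i$ with $\partial_ih=(h_i,h)$ goes, up to a non-zero factor independent of $i$, to
\[
    v_i:=h_{i,-1}\vac\otimes1+\sum_{\alpha\in\Delta_+}\alpha(h_i)\,e_{\alpha,0}f_{\alpha,0}\vac\otimes h_{\alpha,1}^{-1}.
\]
The vector $v_i$ corresponds to $b_{i,-1}$. Hence the elements of $I_2\Lambda$ are the sums
\[
    v=\sum_iv_i\phi_i+\sum_Q Q\vac\otimes\psi_Q,\qquad\phi_i,\psi_Q\in R,
\]
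where $Q$ runs over the monomials of degree at most two in the $h_{i,0}$.

The vectors $h_{i,-1}\vac$, $e_{\alpha,0}f_{\alpha,0}\vac$, and $Q\vac$ are part of an $R_0$-basis of $\M_{1,k}$. So $v\in\M_{1,k}$ if and only if all $\phi_i$ and $\psi_Q$ are polynomials and $h_\alpha$ divides $\sum_i\alpha(h_i)\phi_i$ for every $\alpha$. Since $\partial_ih_\alpha=2\alpha(h_i)/(\alpha,\alpha)$, the last condition says that $\sum_i\phi_i\partial_i$ is tangent to all hyperplanes $h_\alpha=0$. For polynomial $\phi_i$, the operators $\partial_i\circ\phi_i$ and $\phi_i\partial_i$ differ by a polynomial.

Therefore $I_2E$ lies in the image of $\Dmod_{\log}(\fh^*)\otimes\Fun(\fh^*)$ and contains generators of this image. By Theorem~\ref{ThBasis}, $I_2E$ generates $E$.\qed

\subsection{Proof of Theorem~\ref{ThFrac}(b)}
Write $d=d_\ell$. Let $\alpha_1,\ldots,\alpha_\ell$ be the simple roots and $\alpha_0$ the lowest root. Let $\sum_{j=0}^\ell n_j\alpha_j=0$ be the relation with $n_0=1$. Then $\sum n_j=d$, and $d>\ell+1$ outside type $A$. We have $\fv=\bigoplus_{j=0}^\ell\fg_{\alpha_j}$, and a generic element of this space is regular semisimple~\cite{Kostant59}.

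For $x\in\fg_a$ call $n+a(\omega)$ the \emph{depth} of $x_n$. Then $\fk=t\fb\oplus t^2\fg[[t]]$ is spanned topologically by the elements of depth at least $1$, and its part of depth $1$ is $t\fh$. Choose non-zero elements $y_0\in t^{-1}\fg_{-\alpha_0}$ and $y_j\in\fg_{-\alpha_j}$ for $j\ge1$. They have depth $-1/d$. The elements $ty_j$ have depth $N$, so they lie in $\fp$ and commute modulo $\fk$. Put
\[
    w:=\sum_{j=0}^\ell n_j\,y_j\prod_{i\ne j}(ty_i)\vac.
\]
If $x$ has depth greater than $1$, then $[x,y_j]\in\fk$, and so $xw=0$. For $h\in\fh$ we get
\[
    (th)\,w=-\sum_jn_j\alpha_j(h)\prod_{i=0}^\ell(ty_i)\vac=0.
\]
Thus $w\in E$. Its symbol has polynomial degree $\ell+1$ and does not lie in $\Sym(\fp/\fk)$.

Grade $\gr\M$ by assigning to each variable the non-negative number $N-\text{depth}$. In this grading $P_{i,m}$ has degree $m$, and the symbol of $w$ has degree $1$. If the latter were a polynomial in the $P_{i,m}$, $m>N$, over $\Sym(\fp/\fk)$, it would involve some $P_{i,m}$ with $N<m\le1$ and $d_i\le\ell+1$. But $m\in d_iN+\Z$ and $N<m\le1$ force $m=1$ and $d_i=d$. This contradicts $d>\ell+1$.\qed

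\subsection{Proof of Theorem~\ref{ThGeneral}}
(a) Choose an integer $N\ge0$ with $t^{N+1}\fg[[t]]\subset\fk$, and use the notation of~\S\ref{SYMBOLS}. Then $t^M\fg[[t]]\subset X\subset\fg[[t]]$ for some $M$. The module $\M$ is a quotient of $\M_k(t^{N+1}\fg[[t]])$, so $T_{i,m}=0$ for $m<0$ by Proposition~\ref{PrExist}.

Let $\nu$ be the minimum of $\ord\delta(A)$ over $A\in X$. It is finite, and it is attained on a dense open subset $X^\circ\subset X$. We claim that the image $W$ of $t^{-N-3\nu}\fg[[t]]$ in $\fg((t))/\fk$ has the required property.

Let $k\ne k_c$, and let $f$ be the symbol of an element of $E$. Fix $A\in X^\circ$ and choose $\eta\in\fg((t))$ with $df_A=\langle\eta,\cdot\rangle$. We apply~\eqref{first} with $y\in t^{N+1}\fg[[t]]$, and we apply~\eqref{second} with all $m<0$. Using $\langle\eta,(\theta-N)z\rangle=-\langle\theta\eta,z\rangle$, we obtain
\[
    [A,\eta]\in\fg[[t]],\qquad\ord(\theta\eta,\nabla P_i(A))\ge-N\quad\text{for all }i.
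\]
Let $\fz$ be the centralizer of $A$ in $\fg((t))$, and write $\eta=\eta_0+\eta_1$ with $\eta_0\in\fz$ and $\eta_1\in\fz^\perp$. The determinant of $\ad A$ on the lattice $\fz^\perp\cap\fg[[t]]$ has order $\nu$, so $\ord\eta_1\ge-\nu$. Therefore
\[
    \ord(\theta\eta_0,\nabla P_i(A))\ge-N-\nu.
\]

Write $A=\Ad_g\lambda$ as in Lemma~\ref{LmDiag}, and $\eta_0=\Ad_g\mu$. Cramer's rule for the matrix $(\Gamma_{ij})$ gives the following estimate. If $\zeta$ is a $\mathcal K$-linear combination of the $\nabla P_i(A)$ and $\ord(\zeta,\nabla P_i(A))\ge-s$ for all $i$, then $\ord\zeta\ge-s-\nu$. The same holds with $\lambda$ in place of $A$.

By Lemma~\ref{LmDiag} and the estimate for $\lambda$, we get $\ord\theta\mu\ge-N-2\nu$. Since $\theta$ preserves negative orders, $\ord\mu\ge-N-2\nu$. Now $(\eta_0,\nabla P_i(A))=(\mu,\nabla P_i(\lambda))$, and the estimate for $A$ gives $\ord\eta_0\ge-N-3\nu$. Thus $df_A\in W$ for all $A\in X^\circ$, which means that $f\in\Sym(W)$. In particular $\dim F_sE=O(s^{\dim W})$, so $E$ has Gelfand--Kirillov dimension at most $\dim W$.

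Let $k=k_c$. Then all $T_{1,m}$ are commuting elements of $E$. For $0\ne A\in X$, the differential $y\mapsto2(A,y)$ of $P_1$ maps $t^M\fg[[t]]$ onto $t^{M+\ord A}\C[[t]]$. Hence the symbols $P_{1,m}$ with $m\ge M+\ord A$ are algebraically independent. So $E$ contains a polynomial ring in infinitely many variables.

(b) By Nagata's counterexample to Hilbert's fourteenth problem~\cite{Nagata}, there are a space $\fa=\C^n$ and a Lie subalgebra $\fw\subset\mathfrak{gl}(\fa)$ such that the graded ring $C:=\Sym(\fa)^\fw$ is not finitely generated. So $C$ is not Noetherian. Write $\fg=\fsl_{n+1}=\fa_-\oplus\mathfrak l\oplus\fa$, where $\fa$ and $\fa_-$ are the abelian nilradicals of opposite parabolic subalgebras with Levi subalgebra $\mathfrak l\simeq\mathfrak{gl}(\fa)$. Put $\fk:=\fw\oplus t\fg[[t]]$. The map $u\mapsto u\vac$ embeds $C\subset\U\fa$ into $E$ as a subring.

Projection to degree zero, followed by the quotient map, is a map of $\fg$-modules
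\[
    \varrho:\M\to\U\fg/(\U\fg\cdot\fw)\to\U\fg/\bigl(\U\fg\cdot(\fa_-\oplus\mathfrak l)\bigr)\simeq\Sym(\fa).
\]
On the target, $\fa$ acts by multiplication and $\mathfrak l$ acts by the adjoint action. Hence $\varrho(E)\subset C$, $\varrho(\vac)=1$, and $\varrho(uv)=u\varrho(v)$ for $u\in C$ and $v\in E$. It follows that $\varrho(\mathcal I E)=\mathcal I$ for every ideal $\mathcal I\subset C$. So an infinite strictly increasing chain of ideals of $C$ generates such a chain of right ideals of $E$.\qed

\end{document}
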